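\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Uniform Inference in High-Dimensional Dynamic Panel Data Models with Unrestricted Fixed Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a dynamic panel with $N$ units, $T$ periods and $p$ regressors, of which $s$ are relevant. We obtain uniformly valid Gaussian inference when the fixed effects are not sparse, every regressor is merely predetermined, and the inverse second moment matrix of the regressors has no sparsity of any kind. The estimator debiases a Dantzig selector with weights produced by a sequential balancing algorithm, so that no inverse matrix is estimated. The tests are robust to conditional heteroskedasticity and may involve a growing number of coefficients and fixed effects. For regressors with short memory, honest intervals of length $O_p((NT)^{-1/2})$ are available at any ratio of $N$ to $T$ under the sparsity condition $s\log(p\vee NT)=o(\sqrt{NT})$. This order agrees with known lower bounds. For large $T$ and homoskedastic errors, the asymptotic variance is at most the classical within variance.
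\end{abstract}

\section{Introduction}

Many panels record more potential explanatory variables than observations, and the outcome typically depends on its own past. This leads to the model
\begin{equation}\label{model}
y_{i,t}=z_{i,t}'\alpha+\eta_i+\varepsilon_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,T,
\end{equation}
where $z_{i,t}\in\R^p$ collects lags of $y_{i,t}$ and other predetermined covariates, $\alpha$ has at most $s$ non-zero entries, and the $\eta_i$ are fixed effects. Inference on $\alpha$ has to overcome both the bias due to regularization and the bias of \citet{nickell}.

\citet{kt}, hereafter KT, obtained uniformly valid inference in this model by extending the desparsified Lasso of \citet{zz} and \citet{vdg14}. Their main results (Theorems 2 and 3 of the arXiv version, whose numbering we use) rest on three restrictions. The vector of fixed effects is weakly sparse. The rows of the inverse second moment matrix of $z_{i,t}$ are weakly sparse. Finally, $s=o(\sqrt N)$ however large $T$ is.

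Later work has relaxed these restrictions in part. \citet{sgct} allow the effects to be a linear function of observables plus a weakly sparse deviation, and leave non-sparse deviations in dynamic panels as an open problem. \citet{ck} difference out the effects and desparsify a GMM estimator. The covariates in their panel application are strictly exogenous, the inverse matrix is weakly sparse, and $s^2$ must be small relative to the root of the sample size. \citet{cfhw} allow unrestricted effects in long panels, but with a fixed number of predetermined regressors. Their high-dimensional block must be uncorrelated with the transformed errors, strict exogeneity being the leading case, and it is partialled out by a sparse weighting matrix. \citet{wsx} treat nonparametric models for fixed $T$ and estimate the Riesz representer by penalized GMM. For a single time series, the online debiasing of \citet{djm} controls the $\ell_1$-norms of the rows of the inverse matrix. \citet{jm} need no such condition, but their argument conditions on the design, which is not possible when the regressors respond to past errors.

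We contribute by removing the three restrictions of KT at once, while letting all $p$ regressors be predetermined. The fixed effects are arbitrary. The relevant matrix only has to be well conditioned. The sparsity requirement is $s\log(p\vee NT)=o(\sqrt{NT/\tau})$, where $\tau\in[1,T]$ measures serial dependence. The value $\tau=T$ is always admissible, and the rate conditions of KT then imply ours. Under short memory $\tau=1$, and the requirement is of the best possible order. Bounded $T$ and bounded $N$ are both covered. To our knowledge, the removal of all sparsity and $\ell_1$ conditions on the inverse matrix is new even for a single autoregression.

The main device is to treat debiasing as an online balancing problem. We visit blocks of data in random order and choose the weights of each block so as to undo the imbalance left by the earlier ones. The weights never look ahead, so the score remains a martingale. We prove that they balance all $p$ regressors almost at the rate attained by an oracle who knows the inverse matrix. We also prove that they settle on a non-random limit, which gives a Gaussian distribution.

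Several ingredients are borrowed. Our instruments are a moving-window version of those of \citet{hayakawa}, which build on \citet{ah} and \citet{ab}. Predictable debiasing weights are due to \citet{dmst} and \citet{djm}, and the former also update the weights from the current imbalance, in low dimensions. Our update is a form of exponentiated gradient \citep{kw}, with the hyperbolic cosine potential of \citet{spencer}. Its analysis draws on \citet{blackwell} and on mirror descent for variational inequalities \citep{jnt}. That a dense row of the inverse matrix may be replaced by a vector of moderate $\ell_1$-norm was observed for independent data by \citet{vdg19}.

Two of our assumptions are not implied by those of KT. We need identification from variation within units, which is unavoidable in some form once $\eta$ is free. We also need linear combinations of regressors, and not only single regressors, to be subgaussian.

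Section \ref{sec:model} gives the assumptions and an oracle inequality. Section \ref{sec:inf} constructs the weights and states the main theorem. Section \ref{sec:honest} treats honesty and optimality, and Section \ref{sec:concl} concludes. Appendix A contains the proofs and Appendix B the published results they use.

\section{The Model}\label{sec:model}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_1$ for the $\ell_1$-norm and $\|\cdot\|_\infty$ for the largest absolute entry. The $e_l$ are basis vectors and $\iota$ is a vector of ones. For a random variable, $|X|_q=(\E|X|^q)^{1/q}$, and $\|X\|_{\psi_1}$, $\|X\|_{\psi_2}$ are the usual Orlicz norms. Put
\[
P=p\vee NT,\qquad L=\log P .
\]
Limits are taken along any sequence with $NT\to\infty$, and inequalities are asserted for $NT$ large enough. The positive constants $C,c$ depend only on the constants in the assumptions and may change from line to line. The $\eta_i$ are non-random and $s\geq1$.

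\subsection{Cells and Instruments}

Select from $\{1,\dots,T\}$ a number $B$ of windows, each of $b\geq3$ consecutive periods, with $\ell$ periods between successive windows and $Bb\geq T/2$. The basic choice is $B=1$, $b=T$. Several windows are useful when $T$ is very large. A \emph{cell} is one unit observed over one window. There are $K=NB$ cells with $n=Kb$ observations in total. Cell $j$, belonging to unit $i(j)$, satisfies
\[
y_j=Z_j\alpha+\eta_{i(j)}\iota+\varepsilon_j,\qquad Z_j\in\R^{b\times p}.
\]

Let $A$ be any non-random lower triangular $b\times b$ matrix with $A\iota=A'\iota=0$ and with absolute row and column sums at most $4$. Our leading example is
\begin{equation}\label{filter}
A=\sum_{t=r+1}^{b-r}\Big(e_t-\frac1r\sum_{k=1}^re_{t+k}\Big)\Big(e_t-\frac1r\sum_{k=1}^re_{t-k}\Big)',\qquad r=\lfloor\sqrt{b/3}\rfloor ,
\end{equation}
which pairs forward demeaned errors with backward demeaned regressors. The instruments are $H_j=AZ_j$, with rows $h_{j,t}'$. Since $H_j'\iota=0$, they remove the fixed effects. Since $A$ is lower triangular, $h_{j,t}$ is predetermined. Define
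\[
\hat G_j=\frac{Z_j'H_j}{b},\quad G_j=\E\hat G_j,\quad G=\frac1K\sum_{j=1}^KG_j,\quad
\xi_j=\frac{H_j'\varepsilon_j}{\sqrt b},\quad \Sigma=\frac1K\sum_{j=1}^K\E\,\xi_j\xi_j' .
\]
The matrix $G$ is in general not symmetric.

\subsection{The Initial Estimator and Assumptions}

We start from an instrumental variable version of the Dantzig selector of \citet{ct}. With $\lambda=M\sqrt{L/n}$, let $\hat\alpha$ minimize $\|\bar\alpha\|_1$ subject to
\[
\Big\|\frac1n\sum_{j=1}^KH_j'(y_j-Z_j\bar\alpha)\Big\|_\infty\leq\lambda ,
\]
and put $\hat\alpha=0$ if the constraint is infeasible. Throughout, $M$ is a sufficiently large constant, and $C_0$ and $\kappa$ are fixed positive constants.

\begin{assumption}\label{a1}
The sequences $(z_{i,t},\varepsilon_{i,t})_{t\leq T}$ are independent across $i$, and
\[
\E[\varepsilon_{i,t}\mid z_{i,1},\dots,z_{i,t},\varepsilon_{i,1},\dots,\varepsilon_{i,t-1}]=0 .
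\]
\end{assumption}

This is Assumption 1 of KT. It permits feedback to every regressor, conditional heteroskedasticity, and distributions that vary with $i$ and $t$.

\begin{assumption}\label{a2}
$\|\varepsilon_{i,t}\|_{\psi_2}\leq C_0$, and $\|u'(z_{i,t}-z_{i,t'})\|_{\psi_2}\leq C_0$ for all unit vectors $u$ and all $t,t'$ in the same window.
\end{assumption}

Only changes in the regressors are restricted. Their levels, like the $\eta_i$, may be arbitrarily large.

\begin{assumption}\label{a3}
$u'Gu\geq\kappa$ and $u'\Sigma u\geq\kappa$ for all unit vectors $u$.
\end{assumption}

This excludes time-invariant regressors, whose coefficients are not identified when $\eta$ is free. For very small $T$ it is a substantive condition on the instruments. Theorem \ref{t4} shows that under short memory it follows from a well-conditioned within covariance matrix once $T$ exceeds a constant.

Let $\beta(\ell)$ be the largest total variation distance, over $i$ and $t$, between the joint law of $(z_{i,t'},\varepsilon_{i,t'})_{t'\leq t}$ and $(z_{i,t'},\varepsilon_{i,t'})_{t'>t+\ell}$ and the product of their two laws.

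\begin{assumption}\label{a4}
(a) For a known $\tau\in[1,b]$, $\var(u'\hat G_jv)\leq C_0\tau/b$ for all $j$ and all unit vectors $u,v$. (b) $N(B-1)\beta(\ell)\to0$.
\end{assumption}

With $B=1$ and $\tau=b=T$ this adds nothing to Assumption \ref{a2}, by Lemma \ref{l3} below. Arbitrary serial dependence is therefore allowed.

\begin{assumption}\label{a5}
For a tuning sequence $a\to\infty$, we have $a^2L^4\leq K\tau/b$ and $asL=o(\sqrt{n/\tau})$.
\end{assumption}

The sequence $a$ may diverge as slowly as desired.

\subsection{The Oracle Inequalities}

\begin{thm}\label{t1}
Let Assumptions \ref{a1}--\ref{a5} hold. With probability at least $1-2/P-N(B-1)\beta(\ell)$,
\[
\|\hat\alpha-\alpha\|\leq 8\sqrt s\,\lambda/\kappa,\qquad \|\hat\alpha-\alpha\|_1\leq16s\lambda/\kappa .
\]
\end{thm}

The bounds do not involve $\eta$. They have the order $s\sqrt{L/(NT)}$ in $\ell_1$ that is familiar from independent data.

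\section{Inference}\label{sec:inf}

\subsection{The Debiased Estimator}

Fix $\rho_1\in\R^p$ with $\|\rho_1\|\leq1$. Let $\pi$ be a uniformly random permutation of the cells, independent of the data. Given weights $w_k\in\R^b$ with $\iota'w_k=0$, we estimate $\rho_1'\alpha$ by
\[
\tilde\alpha(\rho_1)=\rho_1'\hat\alpha+\frac1n\sum_{k=1}^Kw_k'(y_{\pi(k)}-Z_{\pi(k)}\hat\alpha).
\]
Inserting the model gives
\begin{equation}\label{decomp}
\tilde\alpha(\rho_1)-\rho_1'\alpha=\frac1n\sum_{k=1}^Kw_k'\varepsilon_{\pi(k)}+\Big(\rho_1-\frac1n\sum_{k=1}^KZ_{\pi(k)}'w_k\Big)'(\hat\alpha-\alpha).
\end{equation}
We call the vector in large parentheses the \emph{imbalance}. It has to be small in $\ell_\infty$, and the first sum has to be a martingale. Minimizing the imbalance over the full sample destroys the martingale. Estimating $G^{-1}\rho_1$ on a separate sample preserves it, but calls for some structure in $G^{-1}$. The next construction meets both requirements without such structure.

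\subsection{Construction of the Weights}

Set
\begin{equation}\label{tuning}
\sigma^2=\frac\tau b,\qquad \nu=\frac1\sigma\sqrt{\frac LK},\qquad R=\frac1{a\sigma}\sqrt{\frac KL}=\frac1a\sqrt{\frac n{\tau L}},
\end{equation}
and define the potential
\[
W(\theta)=R\log\Big(P+\sum_{l=1}^p\cosh\theta_l\Big),\qquad\theta\in\R^p .
\]
Starting from $\theta_0=0$, compute for $k=1,\dots,K$
\begin{equation}\label{alg}
\begin{aligned}
v_k&=\nabla W(\theta_{k-1}), & m_k&=\frac{v_k}{1\vee(\|v_k\|/a)}, & w_k&=H_{\pi(k)}m_k,\\
g_k&=\rho_1-\hat G_{\pi(k)}m_k, & \theta_k&=\theta_{k-1}+\nu g_k .
\end{aligned}
\end{equation}
The imbalance equals $\theta_K/(\nu K)$. Thus $\theta_{k-1}$ records the imbalance accumulated so far, and $m_k$ loads on the regressors for which it is largest. Given the instruments, the algorithm takes $O(np)$ operations.

\subsection{Asymptotic Properties of the Weights}

The role usually played by $G^{-1}\rho_1$ is taken by the following vector.

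\begin{lemma}\label{l1}
Let Assumptions \ref{a1}--\ref{a3} hold. There is a unique $m_*=m_*(\rho_1)$ with $\|m_*\|_1\leq R$ such that
\begin{equation}\label{vi}
(m-m_*)'(Gm_*-\rho_1)\geq0\qquad\text{whenever }\|m\|_1\leq R .
\end{equation}
It satisfies $m_*'Gm_*\leq\rho_1'm_*$, $\|m_*\|\leq1/\kappa$ and $\|\rho_1-Gm_*\|_\infty\leq1/(4\kappa R)$.
\end{lemma}

If $\|G^{-1}\rho_1\|_1\leq R$, then $m_*=G^{-1}\rho_1$. Otherwise the two vectors may be far apart, and this does no harm. The next lemma is the core of the paper.

\begin{lemma}\label{l2}
Let Assumptions \ref{a1}--\ref{a5} hold. Then
\[
\Big\|\rho_1-\frac1n\sum_{k=1}^KZ_{\pi(k)}'w_k\Big\|_\infty=O_p\Big(a\sqrt{\frac{\tau L}n}\Big),\qquad
\frac1K\sum_{k=1}^K\|m_k-m_*\|^2=O_p\Big(\frac1a+\frac1{L^{3/2}}\Big).
\]
\end{lemma}

The first statement controls the bias in (\ref{decomp}). The second makes the variance asymptotically non-random.

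\subsection{The Asymptotic Distribution}

Let $\hat u_k(\rho_1)=b^{-1/2}w_k'(y_{\pi(k)}-Z_{\pi(k)}\hat\alpha)$. With bars denoting averages over all $T$ periods, put
\[
\hat\eta_i=\bar y_i-\bar z_i'\hat\alpha,\qquad \hat\sigma_i^2=\frac1T\sum_{t=1}^T(y_{i,t}-z_{i,t}'\hat\alpha-\hat\eta_i)^2,\qquad \sigma_i^2=\frac1T\sum_{t=1}^T\E\varepsilon_{i,t}^2 .
\]
For a unit vector $\rho=(\rho_1',\rho_2')'\in\R^{p+N}$ define
\[
\hat V=\frac1K\sum_{k=1}^K\hat u_k(\rho_1)^2+\sum_{i=1}^N\rho_{2,i}^2\hat\sigma_i^2,\qquad V=m_*'\Sigma m_*+\sum_{i=1}^N\rho_{2,i}^2\sigma_i^2 .
\]
The following assumption is needed only for hypotheses involving fixed effects, and it concerns only the units involved.

\begin{assumption}\label{a6}
If $\rho_2\neq0$, then $T\to\infty$ and $\|\rho_2\|_1sL=o(\sqrt N)$. Moreover, uniformly over $i$ with $\rho_{2,i}\neq0$, we have $\max_{t,l}\|z_{i,t,l}\|_{\psi_2}\leq C_0$, $\sigma_i^2\geq\kappa$ and $\var(T^{-1}\sum_t\varepsilon_{i,t}^2)\to0$.
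\end{assumption}

\begin{thm}\label{t2}
Let Assumptions \ref{a1}--\ref{a6} hold and let $\|\rho_1\|_1=o(R)$. Then $c\leq V\leq C$, $\hat V-V=o_p(1)$, and
\begin{equation}\label{clt}
t(\rho):=\frac{\sqrt n\,(\tilde\alpha(\rho_1)-\rho_1'\alpha)+\sqrt T\rho_2'(\hat\eta-\eta)}{\sqrt{\hat V}}\xrightarrow{d}N(0,1).
\end{equation}
Furthermore, let $I_1\subseteq\{1,\dots,p\}$ and $I_2\subseteq\{1,\dots,N\}$ have fixed cardinalities with sum $h$, and let Assumption \ref{a6} hold with $\rho_2=e_i$ for each $i\in I_2$. Put $\tilde\alpha_l=\tilde\alpha(e_l)$ and $\hat\Omega=\big(K^{-1}\sum_k\hat u_k(e_l)\hat u_k(e_{l'})\big)_{l,l'\in I_1}$, using the same $\pi$ for all $l$. Then
\begin{equation}\label{wald}
n(\tilde\alpha_{I_1}-\alpha_{I_1})'\hat\Omega^{-1}(\tilde\alpha_{I_1}-\alpha_{I_1})+\sum_{i\in I_2}\frac{T(\hat\eta_i-\eta_i)^2}{\hat\sigma_i^2}\xrightarrow{d}\chi_h^2 .
\end{equation}
\end{thm}

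To compare with Theorem 2 of KT, let $h_1$ and $h_2$ count the non-zero entries of $\rho_1$ and $\rho_2$. Their Assumption 5(c) implies $(h_1\vee h_2)s^2L^4=o(N)$. This implies all our conditions on $s$, $L$ and $\rho$ for $B=1$, $\tau=T$ and a slowly diverging $a$. Their two weak sparsity parameters, $E$ and $\bar G$, have no counterpart here. When $\tau=1$, we allow $s$ of order almost $\sqrt{NT}/L$ and $h_1$ of order almost $NT/L$ in tests on $\alpha$, whereas KT need both to be $o(\sqrt N)$.

\section{Honest Confidence Intervals}\label{sec:honest}

Fix the constants, the tuning sequences, $s$ and $\rho$, as well as null sequences bounding the quantities that vanish in Assumptions \ref{a4}(b) and \ref{a6}. Let $\mathcal P$ be the set of all distributions of the data for which Assumptions \ref{a1}--\ref{a6} hold with these choices. When $\rho_2=0$, nothing in the definition of $\mathcal P$ bounds $\eta$. Let $\Phi$ be the standard normal distribution function.

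\begin{thm}\label{t3}
If $\|\rho_1\|_1=o(R)$, then
\[
\sup_{\Prob\in\mathcal P}\sup_{x\in\R}|\Prob(t(\rho)\leq x)-\Phi(x)|\to0,\qquad \sup_{\Prob\in\mathcal P}\Prob(\hat V>C)\to0 .
\]
In particular, let $q=\Phi^{-1}(1-\epsilon/2)$. The intervals
\[
\tilde\alpha_l\pm q\Big(\frac1{nK}\sum_{k=1}^K\hat u_k(e_l)^2\Big)^{1/2}\qquad\text{and}\qquad\hat\eta_i\pm\frac{q\,\hat\sigma_i}{\sqrt T}
\]
have coverage tending to $1-\epsilon$, and lengths $O_p((NT)^{-1/2})$ and $O_p(T^{-1/2})$, uniformly over the corresponding sets $\mathcal P$.
\end{thm}

We now give primitive conditions under which $\tau=1$ for any ratio of $N$ to $T$.

\begin{assumption}[Short memory]\label{a7}
We have $z_{i,t}=\mu_i+u_{i,t}$ with arbitrary non-random $\mu_i$ and $\E u_{i,t}=0$. For some $\kappa_0>0$, all $i,t$ and all unit vectors $x_1,x_2$:
\begin{enumerate}[(a)]
\item $\|x_1'u_{i,t}\|_{\psi_2}\vee\|\varepsilon_{i,t}\|_{\psi_2}\leq C_0$, and the variance of $\varepsilon_{i,t}$ given the variables in Assumption \ref{a1} is at least $\kappa_0$;
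\item the covariance matrix of $(x_1'u_{i,t'})_{t'\leq T}$ has spectral norm at most $C_0$, and
\[
\sum_{t_2,t_3,t_4}|\mathrm{cum}(x_1'u_{i,t},x_2'u_{i,t_2},x_1'u_{i,t_3},x_2'u_{i,t_4})|\leq C_0;
\]
\item the eigenvalues of $\Psi=(NT)^{-1}\sum_{i,t}\E u_{i,t}u_{i,t}'$ are at least $\kappa_0$;
\item $\beta(\ell)\leq P^{C_0}e^{-\ell/C_0}$ for all $\ell\geq1$.
\end{enumerate}
\end{assumption}

\begin{thm}\label{t4}
Let Assumptions \ref{a1} and \ref{a7} hold and let $A$ be given by (\ref{filter}). There is a constant $T_0=T_0(C_0,\kappa_0)$ with the following property. If
\[
T\geq T_0,\qquad L^6=o(NT),\qquad sL=o(\sqrt{NT}),
\]
then $a,B,b,\ell$ can be chosen so that $n/(NT)\to1$ and Assumptions \ref{a2}--\ref{a5} hold with $\tau=1$ and suitable constants. Hence Theorems \ref{t2} and \ref{t3} apply. If in addition $T\to\infty$ and the conditional variance of $\varepsilon_{i,t}$ is a constant $\sigma_\varepsilon^2$, then
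\begin{equation}\label{eff}
m_*'\Sigma m_*\leq\sigma_\varepsilon^2\,\rho_1'\Psi^{-1}\rho_1+o(1).
\end{equation}
\end{thm}

The leading term in (\ref{eff}) is the large-$T$ variance of the within estimator in a model of fixed dimension. The sparsity condition cannot be improved in order when $p$ is at least a power of $NT$. Indeed, Assumption \ref{a7} covers the regression with $\eta=0$, independent Gaussian observations and an unknown well-conditioned covariance matrix. For this model and $s\leq c\min\{p^\gamma,NT/\log p\}$ with $\gamma<1/2$, \citet{cg} show that the minimax expected length of an honest interval for one coefficient is of order $(NT)^{-1/2}+s\log p/(NT)$.

As an example, let $z_{i,t}=(y_{i,t-1},x_{i,t}')'$ follow a stationary Gaussian vector autoregression around an arbitrary mean $\mu_i$, with (\ref{model}) as its first equation. Suppose the coefficient matrix satisfies $\|F^k\|\leq C\varrho^k$ with $\varrho<1$, and the innovation covariance matrix has eigenvalues in $[c,C]$. Then the spectral density is bounded and the cumulants vanish, so (a)--(c) hold. The mutual information between two states $\ell$ periods apart is at most $Cp\varrho^{2\ell}$, so (d) follows from the Markov property and Pinsker's inequality. Here $\Psi^{-1}$ may be completely dense, and every covariate may respond to past outcomes.

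\section{Conclusion}\label{sec:concl}

Honest inference in a high-dimensional dynamic panel requires sparsity of the slope coefficients, but not of the fixed effects or of an inverse moment matrix. Sequential balancing delivers such inference with predetermined regressors, and under short memory it does so at the optimal order of sparsity. Our results are asymptotic, and we have not studied the choice of tuning parameters in finite samples. Time effects and heavy tails, which some of the papers cited above accommodate, are left for future work.

\section{Appendix A}

\subsection{Preliminaries}

By Proposition \ref{pB}(d), the joint law of the cells $(Z_j,\varepsilon_j)_{j\leq K}$ is within total variation distance $N(B-1)\beta(\ell)$ of the product of their laws. The quantities $\delta:=\hat\alpha-\alpha$, $m_k$, $\theta_k$ and $\hat u_k$ are functions of $\alpha$, $\pi$ and the cells. The quantities $G$, $\Sigma$ and $m_*$ depend only on the laws of single cells. Statements in probability about these objects may therefore be proved \emph{with independent cells}. We do so in the proofs of Theorem \ref{t1} and Lemma \ref{l2}, and in Steps 1 and 2 of the proof of Theorem \ref{t2}.

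From (\ref{tuning}), $1/P\leq\sigma^2\leq1$ and $K\sigma^2\geq a^2L^4$ we obtain
\begin{equation}\label{ids}
\nu a\leq L^{-3/2},\quad \nu R\sigma^2=\frac1a,\quad RL=\frac{\nu K}a,\quad\sqrt{\frac LK}\leq\nu,\quad L^{3/2}\leq R\leq P .
\end{equation}

\begin{lemma}\label{l3}
Under Assumptions \ref{a1} and \ref{a2}, $\E\xi_j=0$, and for all unit vectors $u,v$ and $q\geq2$,
\[
\|u'h_{j,t}\|_{\psi_2}\leq C,\qquad\|u'\hat G_jv\|_{\psi_1}\leq C,\qquad\|G_j\|\leq C,\qquad|u'\xi_j|_q\leq Cq^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $z_1',\dots,z_b'$ be the rows of $Z_j$. As $A\iota=0$, we have $h_{j,t}=\sum_{t'}A_{t,t'}(z_{t'}-z_1)$, which gives the first bound. As $\sum_th_{j,t}=0$, we have $u'\hat G_jv=b^{-1}\sum_tu'(z_t-z_1)\,h_{j,t}'v$. This is an average of products of subgaussian variables, which gives the next two bounds. Finally, the $u'h_{j,t}\varepsilon_{j,t}$ are martingale differences with $L_q$-norms at most $Cq$, so Proposition \ref{pB}(a) applies.
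\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Let $\hat G=K^{-1}\sum_j\hat G_j$. Apply Proposition \ref{pB}(b) with $q=L$, using Lemma \ref{l3}, Assumption \ref{a4}(a) and $K^{1/L}\leq e$. Since $K\geq K\sigma^2\geq L^4$,
\[
\Big|\frac1K\sum_j\xi_{j,l}\Big|_L\leq C\Big(\sqrt{\frac LK}+\frac{L^{5/2}}K\Big)\leq C\sqrt{\frac LK},\qquad
|(\hat G-G)_{l,l'}|_L\leq C\Big(\sigma\sqrt{\frac LK}+\frac{L^2}K\Big)\leq C\sigma\sqrt{\frac LK}.
\]
Markov's inequality gives $\Prob(|X|>e^3|X|_L)\leq P^{-3}$. By a union bound, with probability at least $1-2/P$,
\[
\Big\|\frac1n\sum_jH_j'\varepsilon_j\Big\|_\infty\leq\lambda,\qquad 4s\|\hat G-G\|_\infty\leq Cs\sqrt{\tau L/n}\leq\frac\kappa2 .
\]
On this event $\alpha$ is feasible, because $H_j'\iota=0$. Hence $\|\hat G'\delta\|_\infty\leq2\lambda$ and $\|\hat\alpha\|_1\leq\|\alpha\|_1$. With $J$ the support of $\alpha$, the latter gives $\|\delta_{J^c}\|_1\leq\|\delta_J\|_1$, so $\|\delta\|_1\leq2\sqrt s\|\delta\|$. Therefore
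\[
\kappa\|\delta\|^2\leq\delta'\hat G\delta+\|\hat G-G\|_\infty\|\delta\|_1^2\leq4\sqrt s\,\lambda\|\delta\|+\frac\kappa2\|\delta\|^2,
\]
and both inequalities follow. \qed

\subsection{Proofs of Lemmas \ref{l1} and \ref{l2}}

\begin{proof}[Proof of Lemma \ref{l1}]
Map $m$ to the Euclidean projection of $m-(Gm-\rho_1)$ on the $\ell_1$-ball of radius $R$. By Brouwer's theorem this map has a fixed point, and a fixed point satisfies (\ref{vi}). If $m_1$ and $m_2$ both satisfy (\ref{vi}), then $(m_1-m_2)'G(m_1-m_2)\leq0$, so $m_1=m_2$. Taking $m=0$ in (\ref{vi}) gives $\kappa\|m_*\|^2\leq m_*'Gm_*\leq\rho_1'm_*\leq\|m_*\|$. Taking $m=\pm Re_l$ gives
\[
R\|\rho_1-Gm_*\|_\infty\leq m_*'(\rho_1-Gm_*)\leq\|m_*\|-\kappa\|m_*\|^2\leq\frac1{4\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $\mathcal F_k$ be generated by $\pi(1),\dots,\pi(k)$ and the data of these cells. Let $\mathcal G_k$ be generated by $\mathcal F_{k-1}$ and $\pi(k)$. Then $v_k$ and $m_k$ are $\mathcal F_{k-1}$-measurable. Given $\mathcal F_{k-1}$, $\pi(k)$ is uniform on the unused cells. Given $\mathcal G_k$, the cell $\pi(k)$ has its unconditional law.

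Write $v_k=(1+t_k)m_k$, where $t_k\geq0$, and $t_k>0$ only if $\|m_k\|=a$. Define
\[
D_k=\|m_k-m_*\|^2+t_k\|m_k\|^2,\qquad Q_k=\|m_k\|\|v_k\|=(1+t_k)\|m_k\|^2 .
\]
Since $\|m_*\|\leq1/\kappa$ and $\|v_k\|\leq\|v_k\|_1\leq R$,
\begin{equation}\label{Q}
\|m_k\|^2\leq Q_k,\qquad\|v_k\|\leq1+Q_k,\qquad 1+Q_k\leq C(1+D_k),\qquad1+Q_k\leq2aR .
\end{equation}

\emph{Step 1: the potential.} Put $S_k=P+\sum_l\cosh\theta_{k-1,l}$ and $d_{k,l}=R\cosh(\theta_{k-1,l})/S_k$. Note that $v_{k,l}=R\sinh(\theta_{k-1,l})/S_k$. As $\cosh x\leq|\sinh x|+1$ and $R\leq P$,
\begin{equation}\label{d}
\sum_ld_{k,l}\leq R,\qquad\max_ld_{k,l}\leq\|v_k\|+1 .
\end{equation}
Taylor's theorem gives $\cosh(x+y)\leq\cosh x+y\sinh x+\frac12y^2e^{|y|}\cosh x$. Together with $\log(1+x)\leq x$, this shows that $\Lambda_k:=W(\theta_k)-m_*'\theta_k$ satisfies
\begin{equation}\label{pot}
\frac{\Lambda_k-\Lambda_{k-1}}\nu\leq(v_k-m_*)'g_k+\frac\nu2\sum_ld_{k,l}\,g_{k,l}^2e^{\nu|g_{k,l}|}.
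\end{equation}
Moreover $W(\theta)\geq R(\|\theta\|_\infty-1)$ and $\|m_*\|_1\leq R$. Hence $\Lambda_K\geq-R$, while $\Lambda_0\leq2RL$.

\emph{Step 2: the linear term.} Let $G_{(k)}$ be the average of $G_j$ over the $K-k+1$ unused cells, and let $\Delta_k=\|G_{(k)}-G\|\leq C$. Then $\E[g_k\mid\mathcal F_{k-1}]=\rho_1-G_{(k)}m_k$, and the conditional mean of the linear term in (\ref{pot}) is
\[
(v_k-m_*)'(\rho_1-Gm_*)-(v_k-m_*)'G(m_k-m_*)+(v_k-m_*)'(G-G_{(k)})m_k .
\]
The first summand is non-positive by (\ref{vi}). If $t_k>0$, then $m_k'G(m_k-m_*)\geq\kappa a^2-Ca\geq\kappa\|m_k\|^2/2$. Consequently
\[
(v_k-m_*)'G(m_k-m_*)=(m_k-m_*)'G(m_k-m_*)+t_km_k'G(m_k-m_*)\geq\frac\kappa2D_k .
\]
The third summand is at most $C\Delta_k(1+Q_k)$. By (\ref{Q}) it is bounded both by $C_1\Delta_k(1+D_k)$, for some constant $C_1$, and by $CaR$. With $c_1=\kappa/(8C_1)$ we obtain
\begin{equation}\label{lin}
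\E[(v_k-m_*)'g_k\mid\mathcal F_{k-1}]\leq-\frac{3\kappa}8D_k+C_1\Delta_k+CaR\,1\{\Delta_k>c_1\}.
\end{equation}
The unused cells are a sample without replacement. Proposition \ref{pB}(c) thus gives $\Prob(\Delta_k>x)\leq2p\exp(-c(K-k+1)x^2)$. It follows that $\sum_k\E\Delta_k\leq C\sqrt{KL}$ and $\sum_k\Prob(\Delta_k>c_1)\leq CL$. By (\ref{ids}), the last two terms of (\ref{lin}) have expectations summing to at most $C\nu K$.

\emph{Step 3: the quadratic term.} Write $g_k=x_k-\zeta_k$, where
\[
x_k=\rho_1-G_{\pi(k)}m_k,\qquad\zeta_k=(\hat G_{\pi(k)}-G_{\pi(k)})m_k .
\]
The vector $x_k$ is $\mathcal G_k$-measurable, and $\|x_k\|\leq1+C\|m_k\|\leq Ca$. Hence $e^{\nu|x_{k,l}|}\leq C$. Given $\mathcal G_k$, we have $\zeta_{k,l}=\|m_k\|X$, where $\|X\|_{\psi_1}\leq C$ and $\E X^2\leq C_0\sigma^2$. Put $\gamma=\nu\|m_k\|\leq L^{-3/2}$. Then $\E e^{\gamma|X|}\leq C$. Splitting at $|X|=L^{3/2}$ and using the Cauchy--Schwarz inequality,
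\[
\E X^2e^{\gamma|X|}\leq e\,\E X^2+\big(\E X^4e^{2\gamma|X|}\big)^{1/2}\,\Prob(|X|>L^{3/2})^{1/2}\leq C\sigma^2+Ce^{-cL^{3/2}}\leq C\sigma^2,
\]
since $\sigma^2\geq e^{-L}$. Thus $\E[g_{k,l}^2e^{\nu|g_{k,l}|}\mid\mathcal G_k]\leq C(x_{k,l}^2+\sigma^2\|m_k\|^2)$.

We apply the second bound of (\ref{d}) to the terms $x_{k,l}^2$ and the first bound to the others. The conditional mean of the quadratic term in (\ref{pot}) is then at most
\[
C\nu(1+\|v_k\|)(1+\|m_k\|^2)+C\nu R\sigma^2\|m_k\|^2\leq C\omega(1+Q_k),\qquad\omega:=\nu a+\frac1a .
\]
Here we used (\ref{ids}), (\ref{Q}) and $\|v_k\|\|m_k\|^2\leq aQ_k$. Since $\omega\leq L^{-3/2}+1/a\to0$, this is at most $\kappa D_k/8+C\omega$.

\emph{Step 4: summation.} Take expectations in (\ref{pot}), sum over $k$, and use $\Lambda_0\leq2\nu K/a$. This gives
\[
\E\Lambda_K+\frac{\kappa\nu}4\sum_{k=1}^K\E D_k\leq C\nu K\omega .
\]
As $\Lambda_K\geq-R\geq-\nu K/a$, we conclude that
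\begin{equation}\label{meanD}
\frac1K\sum_{k=1}^K\E\|m_k-m_*\|^2\leq\frac1K\sum_{k=1}^K\E D_k\leq C\omega ,
\end{equation}
which is the second claim. Next, $\E\,m_*'g_k=\E\,m_*'(\rho_1-G_{(k)}m_k)\leq C(1+\E D_k)$. Therefore
\[
R\,\E\|\theta_K\|_\infty\leq R+\E W(\theta_K)=R+\E\Lambda_K+\nu\sum_{k=1}^K\E\,m_*'g_k\leq C\nu K .
\]
The imbalance $\theta_K/(\nu K)$ thus has expected $\ell_\infty$-norm at most $C/R$, which is the first claim.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\emph{Step 1: linear representation.} By Theorem \ref{t1} and Lemma \ref{l2}, $\sqrt n$ times the last term of (\ref{decomp}) is $O_p(asL\sqrt{\tau/n})=o_p(1)$. The first term, multiplied by $\sqrt n$, equals $K^{-1/2}\sum_km_k'\xi_{\pi(k)}$. The variables $(m_k-m_*)'\xi_{\pi(k)}$ are martingale differences with respect to $(\mathcal F_k)$. By Lemma \ref{l3} and (\ref{meanD}),
\begin{equation}\label{mart}
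\frac1K\sum_{k=1}^K\E\big((m_k-m_*)'\xi_{\pi(k)}\big)^2\leq C\omega\to0 .
\end{equation}
Hence
\begin{equation}\label{linrep}
\sqrt n\,(\tilde\alpha(\rho_1)-\rho_1'\alpha)=\frac1{\sqrt K}\sum_{j=1}^Km_*'\xi_j+o_p(1).
\end{equation}

\emph{Step 2: the variance of the slope part.} We claim that
\begin{equation}\label{uhat}
\frac1K\sum_{k=1}^K\big(\hat u_k(\rho_1)-m_*'\xi_{\pi(k)}\big)^2=o_p(1).
\end{equation}
Indeed,
\[
\hat u_k(\rho_1)-m_*'\xi_{\pi(k)}=(m_k-m_*)'\xi_{\pi(k)}-\sqrt b\,\delta'G_{\pi(k)}m_k-\sqrt b\,\delta'\zeta_k .
\]
The first term is handled by (\ref{mart}). The mean square of the second is at most $Cb\|\delta\|^2K^{-1}\sum_k\|m_k\|^2=O_p(sL/K)$. This is $o_p(1)$, because $sL=o(\sqrt K/\sigma)$ and $K\sigma^2\geq1$.

By Minkowski's inequality, the mean square of the third term is at most $b\|\delta\|_1^2\max_lK^{-1}\sum_k\zeta_{k,l}^2$. Put $U=(C_2aL)^2$ with $C_2$ large. The $\psi_1$ bound and a union bound show that $\max_{k,l}\zeta_{k,l}^2\leq U$ with probability at least $1-2/P$. Let $Y_{k,l}=\zeta_{k,l}^2\wedge U$. As $e^x\leq1+2x$ on $[0,1]$, we have $\E[\exp(Y_{k,l}/U)\mid\mathcal G_k]\leq\exp(2C_0\sigma^2a^2/U)$. Iterating this bound and applying Markov's inequality,
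\[
\Prob\Big(\max_l\sum_{k=1}^KY_{k,l}>2C_0K\sigma^2a^2+2LU\Big)\leq pP^{-2}.
\]
Since $L^3\leq K\sigma^2$, it follows that $\max_lK^{-1}\sum_k\zeta_{k,l}^2=O_p(a^2\sigma^2)$. The third mean square is thus $O_p(a^2s^2L\tau/n)=o_p(1)$, which proves (\ref{uhat}).

Chebyshev's inequality and Lemma \ref{l3} give $K^{-1}\sum_j(m_*'\xi_j)^2=m_*'\Sigma m_*+o_p(1)$. By (\ref{uhat}), the same holds for $K^{-1}\sum_k\hat u_k(\rho_1)^2$. Chebyshev's inequality also gives, for any non-random $m$ with $\|m\|\leq C$,
\begin{equation}\label{qv}
\frac1n\sum_{j=1}^K\sum_{t=1}^b(m'h_{j,t})^2\varepsilon_{j,t}^2=m'\Sigma m+o_p(1).
\end{equation}
From now on we work under the true law, where (\ref{linrep})--(\ref{qv}) remain valid.

\emph{Step 3: the fixed effects.} Suppose $\rho_2\neq0$. We have $\hat\eta_i-\eta_i=\bar\varepsilon_i-\bar z_i'\delta$. For $\rho_{2,i}\neq0$, Assumption \ref{a6} gives $\E\|z_{i,t}\|_\infty^2\leq CL$. Therefore
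\[
\sqrt T\,\Big|\sum_i\rho_{2,i}\bar z_i'\delta\Big|\leq\sqrt T\|\delta\|_1\sum_i|\rho_{2,i}|\|\bar z_i\|_\infty=O_p\Big(\frac{\|\rho_2\|_1sL}{\sqrt N}\Big)=o_p(1).
\]
The residual in $\hat\sigma_i^2$ differs from $\varepsilon_{i,t}$ by $-\bar\varepsilon_i-(z_{i,t}-\bar z_i)'\delta$, and
\[
\sum_i\frac{\rho_{2,i}^2}T\sum_t\big(\bar\varepsilon_i+(z_{i,t}-\bar z_i)'\delta\big)^2=O_p\Big(\frac1T+\frac{s^2L^2}n\Big)=o_p(1).
\]
The variance condition in Assumption \ref{a6} gives
\begin{equation}\label{qv2}
\sum_i\frac{\rho_{2,i}^2}T\sum_t\varepsilon_{i,t}^2=\sum_i\rho_{2,i}^2\sigma_i^2+o_p(1).
\end{equation}
Together with Step 2, this proves $\hat V-V=o_p(1)$.

\emph{Step 4: the central limit theorem.} Clearly $V\leq C$. By Lemma \ref{l1},
\[
\|\rho_1\|^2=\rho_1'Gm_*+\rho_1'(\rho_1-Gm_*)\leq C\|m_*\|+\frac{\|\rho_1\|_1}{4\kappa R}=C\|m_*\|+o(1).
\]
As $\|\rho\|=1$, this yields $V\geq\kappa(\|m_*\|^2+\|\rho_2\|^2)\geq c$.

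Index the instruments by unit and period, and set $h_{i,t}=0$ outside the windows. By Steps 1 and 3, the numerator of $t(\rho)$ is $\sum_{i,t}X_{i,t}+o_p(1)$, where
\[
X_{i,t}=\Big(\frac{m_*'h_{i,t}}{\sqrt n}+\frac{\rho_{2,i}}{\sqrt T}\Big)\varepsilon_{i,t}.
\]
By Assumption \ref{a1}, these are martingale differences in lexicographic order. We have $\sum_{i,t}\E X_{i,t}^4\leq C/n+C\|\rho_2\|^2/T\to0$, so $\E\max_{i,t}X_{i,t}^2\to0$. In $\sum_{i,t}X_{i,t}^2$, the two squared terms are handled by (\ref{qv}) and (\ref{qv2}). The cross term has expected absolute value at most $C\|\rho_2\|_1\sqrt{T/n}\leq C\|\rho_2\|_1/\sqrt N\to0$. Hence $\sum_{i,t}X_{i,t}^2=V+o_p(1)$. Proposition \ref{pB}(e), applied to $X_{i,t}/\sqrt V$, proves (\ref{clt}).

\emph{Step 5: the Wald statistic.} Let $M_*$ have the columns $m_*(e_l)$, $l\in I_1$. For a unit vector $x$, Lemma \ref{l1} shows that the entries of $GM_*x$ indexed by $I_1$ equal $x+O(1/R)$. Thus $\|M_*x\|\geq c$, and the eigenvalues of $\Omega=M_*'\Sigma M_*$ lie in $[c,C]$. By (\ref{uhat}) and the Cauchy--Schwarz and Chebyshev inequalities, $\hat\Omega-\Omega=o_p(1)$. By Step 3, $\hat\sigma_i^2-\sigma_i^2=o_p(1)$ for $i\in I_2$.

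The representation (\ref{linrep}) holds for each $e_l$, and the martingale argument of Step 4 applies with $M_*x$ in place of $m_*$. Consider a subsequence along which $\Omega$ and the $\sigma_i^2$, $i\in I_2$, converge. By the Cram\'er--Wold device, the $h$ normalized estimation errors are jointly asymptotically normal along it. Their covariance matrix is block diagonal, with blocks $\lim\Omega$ and $\lim\sigma_i^2$. Hence (\ref{wald}) holds along every such subsequence, and so along the whole sequence. \qed

\subsection{Proof of Theorem \ref{t3}}

For each sample size choose an element of $\mathcal P$ that comes within $1/(NT)$ of the supremum in question. The resulting sequence satisfies the assumptions of Theorem \ref{t2}. Hence $t(\rho)\xrightarrow{d}N(0,1)$ and $\hat V-V=o_p(1)$ along it, with $V$ bounded. Convergence of the distribution functions is uniform in $x$ by P\'olya's theorem. For the intervals, take $\rho$ to be a basis vector and recall that $R\to\infty$ and $n\geq NT/2$. \qed

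\subsection{Proof of Theorem \ref{t4}}

\emph{Tuning.} Let $a\to\infty$ so slowly that $2a^4L^6\leq NT$ and $asL=o(\sqrt{NT})$. If $T\leq aL$, take $B=1$ and $b=T$. Otherwise take
\[
B=\lceil T/(aL)\rceil,\qquad\ell=\lceil C_0(C_0+2)L\rceil,\qquad b=\lfloor T/B\rfloor-\ell .
\]
In the second case $aL/2\leq T/B\leq aL$. In both cases, therefore, $T\wedge(aL/3)\leq b\leq aL$ and $n/(NT)\to1$. Also $N(B-1)\beta(\ell)\leq1/P$ and $K/b=n/b^2\geq a^2L^4$. This gives Assumptions \ref{a4}(b) and \ref{a5} with $\tau=1$. Assumption \ref{a2} is immediate.

\emph{Identification.} Write (\ref{filter}) as $A=(E_0-E_+)(E_0-E_-)'$. Here $E_0$ has the columns $e_t$, $r<t\leq b-r$, and $E_\pm$ has the corresponding forward or backward averages. Both factors have absolute row and column sums at most $2$, so $A$ is admissible and $\|E_0-E_+\|\leq2$. Since
\[
A=E_0E_0'-E_+E_0'-(E_0-E_+)E_-'
\]
and $\|E_\pm\|_F^2\leq b/r$, we get $\|A-I\|_F\leq\sqrt{2r}+3\sqrt{b/r}\leq Cb^{1/4}$.

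Let $U_j$ stack the $u_{i,t}'$ of cell $j$, so that $H_j=AU_j$ and $\hat G_j=U_j'AU_j/b$. For a unit vector $x$, Assumption \ref{a7}(b) gives
\[
\E\|U_jx\|^2\leq C_0b,\qquad\E\|(A-I)U_jx\|^2\leq C_0\|A-I\|_F^2\leq C\sqrt b .
\]
Put $\Gamma=n^{-1}\sum_j\E H_j'H_j$. By the Cauchy--Schwarz inequality, $G$ and $\Gamma$ are both within $Cb^{-1/4}$ of $n^{-1}\sum_j\E U_j'U_j$ in spectral norm. The latter matrix is within $o(1)$ of $\Psi$, because $n/(NT)\to1$. Thus
\begin{equation}\label{close}
\|G-\Psi\|+\|\Gamma-\Psi\|\leq Cb^{-1/4}+o(1).
\end{equation}
Since $\Sigma=n^{-1}\sum_{j,t}\E\,\varepsilon_{j,t}^2h_{j,t}h_{j,t}'$, the matrix $\Sigma-\kappa_0\Gamma$ is positive semidefinite. Assumption \ref{a3} therefore holds if $T_0$ is large enough.

\emph{Dependence.} Let $f_1=U_jx_1$ and $f_2=U_jx_2$ for unit vectors $x_1,x_2$. Their covariance and cross-covariance matrices have spectral norm at most $C_0$. Expand $\var(f_1'Af_2)$ into two products of covariances and a fourth cumulant. Each covariance term is at most $C_0^2\|A\|_F^2\leq Cb$ in absolute value. The cumulant term is at most $\|A\|_\infty^2C_0b$. Hence $\var(x_1'\hat G_jx_2)\leq C/b$, which is Assumption \ref{a4}(a) with $\tau=1$.

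\emph{Variance.} If $T\to\infty$, then $b\to\infty$. By Lemma \ref{l1} and (\ref{close}), $m_*'\Psi m_*\leq\rho_1'm_*+o(1)$. Consequently
\[
m_*'\Psi m_*\leq2\rho_1'm_*-m_*'\Psi m_*+o(1)\leq\rho_1'\Psi^{-1}\rho_1+o(1).
\]
Under homoskedasticity $\Sigma=\sigma_\varepsilon^2\Gamma$, and (\ref{eff}) follows from (\ref{close}). \qed

\section{Appendix B}

\begin{proposition}\label{pB}
Let $q\geq2$.
\begin{enumerate}[(a)]
\item \citep{rio} If the $X_t$ are martingale differences, then $|\sum_tX_t|_q^2\leq(q-1)\sum_t|X_t|_q^2$.
\item \citep{pinelis} If the $X_j$ are independent with mean zero, then, for a universal $C$,
\[
\Big|\sum_jX_j\Big|_q\leq C\sqrt q\,\Big(\sum_j\E X_j^2\Big)^{1/2}+Cq\,\big|\max_j|X_j|\big|_q .
\]
\item \citep{tropp,gn} Let $X_1,\dots,X_k$ be drawn without replacement from a finite collection of $p\times p$ matrices that sum to zero and have spectral norms at most $D$. Then $\Prob(\|k^{-1}\sum_jX_j\|>x)\leq2p\exp(-ckx^2/D^2)$ for a universal $c$.
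\item \citep{yu} The joint law of $B$ blocks of a sequence with $\beta$-mixing coefficients $\beta(\cdot)$, separated by gaps of $\ell$ periods, is within total variation distance $(B-1)\beta(\ell)$ of the product of the laws of the blocks.
\item \citep{mcleish} If a martingale difference array satisfies $\E\max_kX_k^2\to0$ and $\sum_kX_k^2\xrightarrow{p}1$, then $\sum_kX_k\xrightarrow{d}N(0,1)$.
\end{enumerate}
\end{proposition}

Part (c) is Tropp's matrix Hoeffding inequality applied to symmetric dilations. It carries over to sampling without replacement by the comparison of moment generating functions in \citet{gn}.

\end{document}
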